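\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Conformal spectrum and conformal degeneration]
{Conformal spectrum, necklaces of spheres and sharp rates of conformal
degeneration on the torus and the Klein bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the first three terms in the expansion of every conformal
eigenvalue of a degenerating torus. The third term depends on the parity
of the index. It shows that each conformal eigenvalue of odd index is
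attained on all sufficiently long tori. The same expansion holds at one
end of the moduli space of the Klein bottle. At the other end the
convergence is exponential, and we find the exact rate and constant for
the first eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}
Let $(\Sigma,g_0)$ be a closed surface, and write
$0=\lambda_0(g)<\lambda_1(g)\le\lambda_2(g)\le\cdots$ for the Laplace
eigenvalues of a metric $g$ on it. The \emph{conformal eigenvalues} of
Colbois and El Soufi \cite{CE} are
$$\Lambda_k(\Sigma)=\sup_{g\in[g_0]}\lambda_k(g)\operatorname{Area}(g).$$
This paper describes how they approach their limits when the conformal
class of a torus or a Klein bottle leaves every compact subset of the
moduli space.

\subsection{Conformal degeneration on the torus}
Every conformal torus is one of the flat tori
$T_{a,b}=\mathbb C/(\mathbb Z+(a+ib)\mathbb Z)$ with $0\le a\le1/2$,
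$b>0$ and $a^2+b^2\ge1$. Degeneration means that $b\to\infty$.
Completing an outline of Nadirashvili \cite{N2}, Girouard \cite{G} proved
that $\Lambda_1(T_{a,b})\to8\pi$. Karpukhin and Medvedev \cite{KM} then
found the limit of every $\Lambda_k$ on every degenerating surface. On the
torus it is $8\pi k$. Neither theorem gives a rate.

Throughout the paper, $k^*$ is the largest odd integer not exceeding $k$.

\begin{theorem}\label{torus}
For every $k\ge1$, as $b\to\infty$ and uniformly in $a$,
$$\Lambda_k(T_{a,b})=8\pi k+\frac{\pi^2}{b}+\frac{\pi k^*}{b^2}+o(b^{-2}).$$
\end{theorem}

The proof occupies section \ref{sectorus}. For $k=1$ more is known.
Morozov \cite{Mo} constructed critical metrics $g_{a,b}^{p,q,r}$ from
elliptic functions, and Mukherjee \cite{Mu} has just proved that
$g_{a,b}^{1,1,0}$ realizes $\Lambda_1(T_{a,b})$ when $a^2+b^2>1$. His
argument is specific to the first eigenspace. The new content of Theorem
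\ref{torus} is therefore the case $k\ge2$. For $k=2$, upper bounds were
given by Kang \cite{K1,K2}, and the supremum over all conformal classes was
found by Pigazzini \cite{Pi}.

\subsection{Maximization of higher eigenvalues}
One always has $\Lambda_k\ge\Lambda_{k-1}+8\pi$, and a maximal metric exists
when this inequality is strict \cite{P2,KNPP2}. For $k\ge2$ it is never
strict on the sphere \cite{KNPP1} or on the projective plane \cite{Ka}.
Examples with strict inequality are known in genus two \cite{KNPP2}. We
know of no earlier example on the torus. The third term in Theorem
\ref{torus} supplies examples for every odd $k$.

\begin{corollary}\label{exist}
Let $k\ge3$ be odd. Then
$$\Lambda_k(T_{a,b})-\Lambda_{k-1}(T_{a,b})=8\pi+\frac{2\pi}{b^2}+o(b^{-2}).$$
Hence there is $b_k$ such that, for all $b\ge b_k$ and all $a$,
$\Lambda_k(T_{a,b})$ is attained by a metric which is smooth apart from at
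most finitely many conical points.
\end{corollary}

For even $k$ the gap is $8\pi+o(b^{-2})$, which does not decide whether a
maximal metric exists. We leave the following open.

\begin{conjecture}
Let $k$ be odd and let $b$ be large in terms of $k$. Then
$\Lambda_k(T_{a,b})$ is realized by $g_{a,b}^{(k+1)/2,k,0}$, and
$\Lambda_{k+1}(T_{a,b})=\Lambda_k(T_{a,b})+8\pi$.
\end{conjecture}

\subsection{Conformal degeneration on the Klein bottle}
As in \cite{G}, let $K_b$ be the quotient of $\mathbb R^2$ by the group
generated by $(x,y)\mapsto(x,y+b)$ and $(x,y)\mapsto(x+\pi,-y)$. These flat
surfaces, for $b>0$, represent all conformal classes. Girouard obtained the
asymptotic upper bounds $8\pi$ and $12\pi$ for $\Lambda_1(K_b)$ as $b\to0$
and $b\to\infty$ respectively. The limits for all $k$ are in \cite{KM}.

\begin{theorem}\label{klein}
\begin{enumerate}
\item[]
\item[1.] For every $k\ge1$, as $b\to0$,
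$$\Lambda_k(K_b)=8\pi k+\pi b+\frac{k^*}{\pi}b^2+o(b^2).$$
In particular, $\Lambda_k(K_b)$ is attained if $k$ is odd and $b$ is small.
\item[2.] As $b\to\infty$,
$$\Lambda_1(K_b)=12\pi+48\pi e^{-b}+o(e^{-b}).$$
For every $k\ge2$ there is $c_k>0$ such that
$\Lambda_k(K_b)=8\pi(k+1)+O(e^{-c_kb})$.
\end{enumerate}
\end{theorem}

This is proved in section \ref{secklein}.

\subsection{Method}
The lower bound in Theorem \ref{torus} comes from a necklace of $k^*$ round
spheres joined by thin flat tubes. It is an elementary substitute for
Morozov's metric with $q=k^*$ and $p=(k^*+1)/2$, and it also makes sense on
the Klein bottle.

For the upper bound we estimate the derivative of $\Lambda_k$ with respect
to the modulus and integrate from infinity. A maximal metric comes from a
harmonic map into a sphere, and the derivative is controlled by the Hopf
differential of this map. On long necks such maps follow geodesics
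\cite{CLW}, and the Hopf differential is nearly the square of a conserved
flux. To bound the flux, we multiply two components of the map by a slowly
turning phase and correct the result on each bubble. The turning phase is
borrowed from Bloch's theorem on persistent currents \cite{Bo} and from
Lieb, Schultz and Mattis \cite{LSM}.

\section{Analytic background}
We write $D(u)=\int|\nabla u|^2$ and take the Laplacian $\Delta$ to be
nonnegative.

\subsection{Potentials and maximal maps}
For a continuous function $\rho\ge0$ on $\Sigma$, let
$$Q_\rho(f)=\int_\Sigma|\nabla f|^2-\rho|f|^2,$$
and let $\ind\rho$ be the largest dimension of a subspace of $H^1$ on which
$Q_\rho$ is negative definite. Real and complex functions give the same
number. Then
\begin{equation}\label{var}
\Lambda_k(\Sigma)=\sup\Bigl\{\int_\Sigma\rho\ \Big|\ \ind\rho\le k\Bigr\}.
\end{equation}
Indeed, for smooth positive $\rho$ the constraint says
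$\lambda_k(\rho g_0)\ge1$. If $\rho\not\equiv0$ is only continuous and
nonnegative, then $Q_\rho\ge0$ on a subspace of codimension at most $k$, and
there $\int f^2\le CD(f)$. So every smooth positive function uniformly
close enough to $(1-\epsilon)\rho$ has index at most $k$.

A smooth harmonic map $u:\Sigma\to S^N$ satisfies $\Delta u=|\nabla u|^2u$.
Its \emph{index} will mean $\ind|\nabla u|^2$. We call $u$
\emph{$k$-maximal} if its index is at most $k$ and $D(u)=\Lambda_k(\Sigma)$.
Then $|\nabla u|^2$ has finitely many zeros and $|\nabla u|^2g_0$ is a
maximal metric. We use the following published results.

\begin{enumerate}
\item[(A)] $\Lambda_k\ge\Lambda_{k-1}+8\pi$, where $\Lambda_0=0$ \cite{CE}.
The inequality is strict for $k=1$ unless $\Sigma$ is a sphere \cite{P1}.
Whenever it is strict, a $k$-maximal map exists \cite{P1,P2,KNPP2}.
\item[(B)] The dimension of $\ker(\Delta-\rho)$ is bounded in terms of
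$\ind\rho$ and the topology \cite{N1}. So $k$-maximal maps on tori and Klein
bottles may be taken with values in a fixed sphere $S^N$, $N=N(k)$.
\item[(C)] $\Lambda_k(T_{a_n,b_n})\to8\pi k$ if $b_n\to\infty$, and
$\Lambda_k(K_b)\to8\pi k$ as $b\to0$. As $b\to\infty$, $\Lambda_k(K_b)$ tends
to $\max_{0\le j\le k}(\Lambda_j+\Lambda_{k-j})(\mathbb RP^2)$ \cite{KM}. By
\cite{Ka} this is $12\pi$ for $k=1$ and $8\pi(k+1)$ for $k\ge2$.
\item[(D)] A nonconstant harmonic map $v:S^2\to S^N$ has $D(v)=8\pi d$ for
an integer $d\ge1$. If $d=1$, it is a conformal diffeomorphism onto a great
$2$-sphere \cite{Ca,Ba} and has index one. If $d\ge2$, its index is at least
$d+1$ (Ejiri \cite{Ej}; see \cite{KNPP1}).
\item[(E)] There is $\epsilon_0(N)>0$ such that a harmonic map from the unit
disk to $S^N$ with $D(u)\le\epsilon_0$ has $|\nabla u|^2\le1/2$ at the center.
Isolated singularities of finite energy are removable \cite{SU}.
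\item[(F)] A sequence of harmonic maps into $S^N$ with bounded energy has a
subsequence converging smoothly to a harmonic map away from finitely many
concentration points. The energy lost at each of these points is the sum of
the energies of finitely many nonconstant harmonic spheres. Each of them is
a smooth limit, away from finitely many points, of rescalings of the
sequence. Compact subsets of distinct punctured spheres correspond to
eventually disjoint regions, which shrink to the concentration point
\cite{SU,Pa}.
\end{enumerate}

\subsection{Stretching the conformal class}
Let $S^1=\mathbb R/2\pi\mathbb Z$ and let $\mathcal C=S^1\times\mathbb R$, with
coordinates $(x,y)$. For an isometry $\sigma$ of $S^1$ and $L>0$, put
$$\Sigma_{\sigma,L}=\mathcal C/\bigl((x,y)\sim(\sigma x,y+L)\bigr).$$
If $u$ is harmonic on $\Sigma_{\sigma,L}$ or on $K_b$, its Hopf differential
$(u_x-iu_y)\cdot(u_x-iu_y)$ lifts to a bounded entire function. Therefore
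$$\kappa(u)=|u_y|^2-|u_x|^2$$
is a constant.

\begin{lemma}\label{stretch}
Let $\Sigma_t$ be either $\Sigma_{\sigma,t}$ or $K_t$, and write its area as
$\mu t$, so that $\mu=2\pi$ or $\mu=\pi$. Let $H$ be continuous and integrable
on $[t_0,\infty)$. Suppose that $\kappa(u)\le H(t)$ for all $t\ge t_0$, all
$1\le j\le k$ and all $j$-maximal maps $u$ on $\Sigma_t$. Then, for $t\ge t_0$,
$$\Lambda_k(\Sigma_t)-\lim_{s\to\infty}\Lambda_k(\Sigma_s)\le\mu\int_t^\infty H.$$
If instead $\kappa(u)\ge H(t)$ for all these maps, the reverse inequality
holds.
\end{lemma}

The proof uses the separation argument from the theory of extremal metrics
\cite{N2,EI}.

\begin{proof}
Upper signs refer to the first assertion and lower signs to the second.
After rescaling $y$, the Dirichlet form of $\Sigma_{st}$ becomes
$D_s(f)=\int_{\Sigma_t}sf_x^2+s^{-1}f_y^2$. In particular
$\Lambda_k(\Sigma_t)$ is continuous in $t$.

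Fix $t>t_0$ and let $j\le k$ be the largest index with
$\Lambda_j>\Lambda_{j-1}+8\pi$ on $\Sigma_t$. By (A), $j\ge1$,
$\Lambda_k=\Lambda_j+8\pi(k-j)$, and there is a $j$-maximal map. Let $\rho$ be
its energy density, and put $E=\ker(\Delta-\rho)$ and
$q(f)=\pm\int f_x^2-f_y^2$. Fix $\gamma<\mp\mu tH(t)$. We claim that for some
smooth $\phi$ with $\int\rho\phi=\gamma$, the form
$$B_\phi(f)=q(f)-\int\rho\phi f^2$$
is positive definite on $E$.

If not, the affine space of these forms can be separated from the open cone
of positive definite forms. This gives $U_1,\dots,U_r\in E$, not all zero,
with $\sum B_\phi(U_i)\le0$ whenever $\int\rho\phi=\gamma$. It follows that
$\sum U_i^2$ is constant, and we normalize it to be $1$. Then
$U=(U_1,\dots,U_r)$ is harmonic with $|\nabla U|^2=\rho$, so it is
$j$-maximal. But then $\sum B_\phi(U_i)=\mp\mu t\kappa(U)-\gamma>0$. This
contradiction proves the claim.

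As forms on $H^1$,
$$D_{1\pm\epsilon}(f)-\int\rho(1+\epsilon\phi)f^2
=Q_\rho(f)+\epsilon B_\phi(f)+O(\epsilon^2)\|f\|^2.$$
Let $E'$ be the positive spectral subspace of $\Delta-\rho$. At $f_0+f_1$ with
$f_0\in E$ and $f_1\in E'$, the right side is at least
$$(c-C\epsilon)\|f_1\|^2+\epsilon(c-C\epsilon)\|f_0\|^2
-C\epsilon\|f_0\|\,\|f_1\|$$
for some $c,C>0$. This is nonnegative for small $\epsilon>0$. Since
$E\oplus E'$ has codimension at most $j$, \eqref{var} and (A) give
$$\Lambda_k(\Sigma_{(1\pm\epsilon)t})\ge
\Lambda_j(\Sigma_{(1\pm\epsilon)t})+8\pi(k-j)\ge\Lambda_k(\Sigma_t)+\epsilon\gamma.$$
So the continuous function $G(t)=\Lambda_k(\Sigma_t)-\mu\int_t^\infty H$
satisfies $\liminf_{\epsilon\downarrow0}(G(t\pm\epsilon)-G(t))/\epsilon\ge0$
at every $t>t_0$. It is thus nondecreasing in the first case and
nonincreasing in the second.
\end{proof}

\subsection{Harmonic maps on long cylinders}
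Write $\av f(y)$ for the mean of $f$ over the circle at height $y$. Let
$u:\Sigma_{\sigma,L}\to S^N$ be harmonic and let $\rho=|\nabla u|^2$. By the
equation $\Delta u=\rho u$, the skew matrix
$$J=\av{u_yu^T-uu_y^T}$$
does not depend on $y$. This is the usual conservation law for maps into
spheres \cite{He}, and we call $J$ the \emph{flux}. The first part of the
next lemma is a form of the standard neck estimate \cite{Pa}.

\begin{lemma}\label{neck}
Suppose that $\rho\le1/2$ on $S^1\times[y_1,y_2]$. Then, on $[y_1,y_2]$,
\begin{equation}\label{decay}
\av{|u_x|^2}\le e^{-\sqrt2(y-y_1)}+e^{-\sqrt2(y_2-y)}.
\end{equation}
Suppose also that $y_2-y_1$ is large, and put $\eta=e^{-(y_2-y_1)/\sqrt2}$.
Then there are a height $y_0$ within distance $1$ of the midpoint and
orthonormal vectors $e_1,e_2$ such that $\omega:=e_2\cdot Je_1\ge0$ and
\begin{gather*}
\av u(y_0)=e_1+O(\eta),\qquad J=\omega(e_2e_1^T-e_1e_2^T)+O(\eta),\\
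\kappa(u)=\omega^2+O(\eta).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\varphi=\av{|u_x|^2}^{1/2}$. The equation, the identity $u\cdot u_x=0$
and Wirtinger's inequality give
\begin{equation}\label{convex}
(\varphi^2)''=2\av{|u_{xy}|^2+|u_{xx}|^2-\rho|u_x|^2}
\ge2\av{|u_{xy}|^2}+\varphi^2.
\end{equation}
Where $\varphi>0$ we have $\varphi'^2\le\av{|u_{xy}|^2}$, and hence
$\varphi''\ge\varphi/2$. Since $\varphi^2\le1/2$, the maximum principle gives
\eqref{decay}.

Integrating \eqref{convex} against a bump function at the midpoint, we find
$y_0$ at which $\av{|u_x|^2+|u_{xy}|^2}=O(\eta)$. Let $P=\av u(y_0)$ and
$V=\av{u_y}(y_0)$. By Wirtinger's inequality, replacing $(u,u_y)$ by $(P,V)$
changes the mean of a quadratic expression at this height by $O(\eta)$. So,
up to errors $O(\eta)$,
$$|P|^2=1,\qquad P\cdot V=0,\qquad J=VP^T-PV^T,\qquad\kappa(u)=|V|^2.$$
Take $e_1=P/|P|$, and choose $e_2\perp e_1$ so that
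$V\in\operatorname{span}(e_1,e_2)$ and $\omega\ge0$.
\end{proof}

\subsection{Concentration on spheres}\label{conc}
By (E), the heights at which $\max_x\rho>1/2$ are covered, modulo $L$, by at
most $D(u)/\epsilon_0$ intervals of length $4$. So if the energy is bounded,
Lemma \ref{neck} applies on some cylinder with $\eta=O(e^{-cL})$, where
$c>0$.

Consider harmonic maps $u_n:\Sigma_{\sigma_n,L_n}\to S^N$ of bounded energy,
with $L_n\to\infty$. Along a subsequence there are a number $R_0$ and heights
$y_{n,1},\dots,y_{n,m}$ with the following properties. Their mutual distances
modulo $L_n$ tend to infinity, and $|\nabla u_n|^2\le1/2$ outside the
\emph{$R$-windows} $\{|y-y_{n,i}|<R\}$ for every $R\ge R_0$. By \eqref{decay},
\begin{equation}\label{outside}
\int_{\text{outside the $R$-windows}}|\partial_xu_n|^2\le Ce^{-\sqrt2R}.
\end{equation}

We may assume that $u_n(x,y+y_{n,i})$ converges as in (F) to a harmonic map
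$v_i$ on $\mathcal C$. By (E), $v_i$ extends smoothly to
$S^2=\mathcal C\cup\{y=\pm\infty\}$. The nonconstant $v_i$ are called
\emph{main spheres}. Those formed at concentration points are called
\emph{side spheres}. We record two facts.
\begin{enumerate}
\item[(i)] If $\kappa(u_n)L_n\to0$, the energies of all the spheres add up to
$\lim D(u_n)$. This follows from (F), \eqref{outside} and the identity
$|\nabla u|^2=2|u_x|^2+\kappa(u)$.
\item[(ii)] For large $n$, the indices of the spheres add up to at most the
index of $u_n$. Indeed, points have zero capacity, so each sphere has a
maximal negative subspace of functions vanishing near its punctures. These
subspaces transplant to disjoint regions of $\Sigma_{\sigma_n,L_n}$.
\end{enumerate}

\section{Conformal degeneration on the torus}\label{sectorus}
This section proves Theorem \ref{torus}, in a form that also covers one end
of the moduli space of the Klein bottle.

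\subsection{Twisted cylinders}
The torus $T_{a,b}$ is conformal to $\Sigma_{\sigma,L}$, where $\sigma$ is the
rotation by $2\pi a$ and $L=2\pi b$. So it suffices to prove the following.

\begin{theorem}\label{twisted}
As $L\to\infty$, uniformly over all isometries $\sigma$ of $S^1$,
$$\Lambda_k(\Sigma_{\sigma,L})=8\pi k+\frac{2\pi^3}{L}+\frac{4\pi^3k^*}{L^2}+o(L^{-2}).$$
\end{theorem}

\subsection{A necklace of spheres}
\begin{proposition}\label{lower}
Uniformly in $\sigma$,
$$\Lambda_k(\Sigma_{\sigma,L})\ge8\pi k+\frac{2\pi^3}{L-2k^*}-O(L^{-4}).$$
\end{proposition}

\begin{proof}
By (A) we may assume that $k$ is odd. Put
$$\omega=\frac{\pi}{L-2k},\quad\alpha=\sqrt{1-\omega^2},\quad\ell=\frac Lk,
\quad\delta=\sech^2\frac{\alpha\ell}2.$$
Let $V(y)$ be the $\ell$-periodic function equal to $2\alpha^2\sech^2\alpha y$
on $I=[-\ell/2,\ell/2]$. For large $L$ the potential $\rho=V+\omega^2-2\delta$
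is positive, and
\begin{align*}
\int\rho&=2\pi\bigl(4k\alpha\tanh(\alpha\ell/2)+(\omega^2-2\delta)L\bigr)\\
&=8\pi k+2\pi\omega^2(L-2k)+O(L^{-4}).
\end{align*}
By \eqref{var} it remains to show that $\ind\rho\le k$. Since
$Q_\rho(f)=Q_\rho(f-\av f)+Q_\rho(\av f)$, there are two cases to consider.

Suppose that $\av f=0$. The positive function
$\psi=\sech\alpha y+\delta\cosh\alpha y$ satisfies $\psi'(\pm\ell/2)=0$ and
$$-\psi''-V\psi+\alpha^2\psi=-2\alpha^2\delta\sech\alpha y\ge-2\delta\psi
\quad\text{on }I.$$
Multiplying by $f^2/\psi$ and integrating by parts gives
$\int f_y^2-Vf^2\ge-(\alpha^2+2\delta)\int f^2$ over each period, for each $x$.
Together with $\av{f_x^2}\ge\av{f^2}$, this shows that $Q_\rho(f)\ge0$.

Suppose that $f$ depends only on $y$. On $I$, the function
$(\alpha\tanh\alpha y-i\omega)e^{i\omega y}$ solves $-w''=(V+\omega^2)w$. Write
it as $re^{i\theta}$. Then
$$r^2=1-\alpha^2\sech^2\alpha y,\qquad\theta'=\frac\omega{r^2},\qquad
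r''+(V+\omega^2)r=\frac{\omega^2}{r^3}.$$
Extend $r$ and $\theta'$ periodically and put $f=rg(\theta)$. Then
$$\int_If'^2-(V+\omega^2)f^2\,dy
=\omega\int_{\theta(I)}(g_\theta^2-g^2)\,d\theta+\bigl[rr'g^2\bigr]_{-\ell/2}^{\ell/2}.$$
The boundary term is nonnegative because $r$ increases with $|y|$. Summing
over the $k$ periods gives $Q_\rho(f)\ge2\pi\omega\int(g_\theta^2-g^2)\,d\theta$,
where $\theta$ runs over a circle of length
$$\omega L+2k\arctan\frac{\alpha\tanh(\alpha\ell/2)}{\omega}
\le\omega L+k(\pi-2\arcsin\omega)\le(k+1)\pi.$$
On this circle only the Fourier modes of order $|j|<(k+1)/2$ can be negative.
Since $k$ is odd, there are $k$ of them.
\end{proof}

\subsection{Test functions}
We turn to the upper bound. Let $u_n$ be $k$-maximal on
$\Sigma_{\sigma_n,L_n}$, with $L_n\to\infty$. Apply Lemma \ref{neck} with
$\eta_n=O(e^{-cL_n})$. After rotating the target, $e_1$ and $e_2$ do not depend
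on $n$. Put
$$w_n=(e_1+ie_2)\cdot u_n,\qquad X_n=L_n(\omega_nL_n-\pi),$$
and note that $\av{\im(\overline{w_n}\,\partial_yw_n)}=\omega_n$ at every height.

\begin{proposition}\label{flux}
$\limsup X_n\le2\pi k^*$.
\end{proposition}

To prove this, we may assume that $X_n\to X\in(-\infty,+\infty]$ and that
$(u_n)$ converges as in \S\ref{conc}.

\begin{lemma}\label{count}
There are exactly $k$ spheres, and each is a conformal diffeomorphism onto a
great $2$-sphere.
\end{lemma}

\begin{proof}
Since $|\nabla u_n|^2\ge|\kappa(u_n)|$, testing with $e^{2\pi ijy/L_n}$ for
$0\le j\le k$ gives $|\kappa(u_n)|\le(2\pi k/L_n)^2$. By (i) and (C), the
integers $d$ attached to the spheres in (D) add up to $k$. By (ii), their
indices add up to at most $k$. So (D) forces $d=1$ for each sphere.
\end{proof}

For a main sphere $v$, let $W=(e_1+ie_2)\cdot v$ and let $Q_v$ be the form on
$\mathcal C$ with potential $|\nabla v|^2$. Thus $Q_v(1)=-8\pi$, and $W_y$ is
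integrable. For a bounded smooth function $g:\mathcal C\to\mathbb C$ of finite
energy, define
$$\Phi_v(g)=Q_v(g)+4\re\int_{\mathcal C}iW_y\overline g.$$
Put
$$c(v)=\inf_g\max_{s\in\mathbb C}\Phi_v(g+s)-\int_{\mathcal C}(1-|W|^2)
\in[-\infty,\infty).$$

\begin{lemma}\label{test}
$2X\le\sum c(v)$, where the sum is over the main spheres.
\end{lemma}

\begin{proof}
We drop the subscript $n$ and write $\rho=|\nabla u|^2$. Let $p=2\pi/L$ and
$F=e^{-ipy}w$, which is a function on $\Sigma_{\sigma,L}$. Since
$\Delta w=\rho w$,
\begin{equation}\label{LF}
(\Delta-\rho)F=e^{-ipy}(2ipw_y+p^2w).
\end{equation}
Also $Q_\rho(F)=-4\pi p\omega L+p^2\int|w|^2$, that is,
\begin{equation}\label{QF}
p^{-2}Q_\rho(F)=-2X_n-\int(1-|w|^2).
\end{equation}

Fix $\epsilon>0$, and a function $g_v$ as above for each main sphere $v$. There
are smooth cutoffs $0\le\chi\le1$, compactly supported in $\mathcal C$ away from
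the concentration points, with $\chi\to1$ almost everywhere and $D(\chi)\to0$.
Along them the coefficients of the quadratic polynomial
$s\mapsto\Phi_v(\chi(g_v+s))$ tend to those of $s\mapsto\Phi_v(g_v+s)$. So we
can fix $\chi_v$ with $Q_v(\chi_v)<0$ and
$$\max_s\Phi_v(\chi_v(g_v+s))\le\max_s\Phi_v(g_v+s)+\epsilon.$$
On each side sphere $\beta$, fix a smooth function $\psi_\beta$ which vanishes
near the punctures and on which the corresponding form $Q_\beta$ is negative.

Transplant all these functions to $\Sigma_{\sigma,L}$. Different spheres give
disjoint supports. Let $y_v$ be the height of the window of $v$. For
$s\in\mathbb C^k$ put
$$G_s=p\sum_ve^{-ipy_v}\chi_v(g_v+s_v)+p\sum_\beta s_\beta\psi_\beta.$$
On the support of $\chi_v$, $w$ converges smoothly to $W$ and
$e^{-ip(y-y_v)}\to1$. The transplanted $\psi_\beta$ tends to zero in $L^1$ and
$L^2$, while $|w|\le1$ and $w_y$ is bounded in $L^2$. So by \eqref{LF}, the
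coefficients of the quadratic polynomial
$p^{-2}\bigl(Q_\rho(F+G_s)-Q_\rho(F)\bigr)$ converge to those of
$$\sum_v\Phi_v(\chi_v(g_v+s_v))+\sum_\beta Q_\beta(\psi_\beta)|s_\beta|^2.$$
The quadratic part is negative definite, so the maxima over $s$ converge too.

For large $n$ we have $\max_sQ_\rho(F+G_s)\ge0$. Otherwise $F+G_0$ and the $k$
functions $\chi_v,\psi_\beta$ would span a negative subspace of dimension
$k+1$. Combining this with \eqref{QF} and Fatou's lemma gives
$$2X+\sum_v\int_{\mathcal C}(1-|W|^2)\le\sum_v\max_s\Phi_v(g_v+s)+k\epsilon.$$
Since $\epsilon$ and the $g_v$ are arbitrary, the lemma follows.
\end{proof}

\subsection{Energy estimate on a main sphere}
Since $X>-\infty$, Lemma \ref{test} shows that every main sphere has
$c(v)>-\infty$. Let $P_\pm$ and $W_\pm$ be the values of $v$ and $W$ at
$y=\pm\infty$.

\begin{lemma}\label{sphere}
If $c(v)>-\infty$, then $P_+=-P_-$ and $c(v)\le4\pi$.
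\end{lemma}

\begin{proof}
The function $1-|W|^2$ is integrable, so $|W_\pm|=1$. Take $g=\xi\cdot v$ with
$\xi\in\mathbb C^{N+1}$. This function lies in the kernel of $Q_v$, so
$$\Phi_v(g+s)=\Phi_v(s)+4\re\Bigl(i\,\overline\xi\cdot\int_{\mathcal C}W_yv\Bigr).$$
Since $\xi$ is arbitrary and $c(v)>-\infty$, we get $\int W_yv=0$. The flux of
$v$ is constant and tends to zero at infinity. Hence $\av{W_yv}=\av{Wv_y}$, and
$$0=\int_{\mathcal C}W_yv=\frac12\int_{\mathcal C}(Wv)_y=\pi(W_+P_+-W_-P_-).$$
Thus $P_+=\pm P_-$. Since $v$ is injective, $P_+=-P_-$.

A translation in $y$ does not change $c(v)$. We may therefore assume that
$$v=\tanh y\,P_++\sech y\,(\cos x\,E_1+\sin x\,E_2),$$
with $P_+,E_1,E_2$ orthonormal. Then $W=W_+\tanh y+Y$, where $Y$ decays
exponentially, $\av Y=0$ and $\Delta Y=2\sech^2y\,Y$. In particular
$$\int_{\mathcal C}(1-|W|^2)=4\pi-\int_{\mathcal C}|Y|^2.$$
Choose $g=iyY$. Integration by parts gives $Q_v(g)=\int|Y|^2$ and
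$4\re\int iY_y\overline g=-2\int|Y|^2$. The cross terms with functions of $y$
alone vanish. Hence
$$\Phi_v(g+s)=-\int_{\mathcal C}|Y|^2-8\pi|s|^2+16\pi\re(iW_+\overline s)
\le8\pi-\int_{\mathcal C}|Y|^2.$$
Subtracting the previous identity gives $c(v)\le4\pi$.
\end{proof}

\subsection{Parity}
Let $j\le k$ be the number of main spheres. The last two lemmas give
$X\le2\pi j$. In particular $X$ is finite, and so $\omega_nL_n\to\pi$. The next
lemma gives $j\le k^*$, which completes the proof of Proposition \ref{flux}.

\begin{lemma}
The number $j$ is odd.
\end{lemma}

\begin{proof}
We again drop the subscript $n$. The matrix $M=u_yu^T-uu_y^T$ has norm $|u_y|$
and satisfies $Mu=u_y$. So $\av u'=J\av u+\av{M(u-\av u)}$. By Lemma
\ref{neck}, the function $Z=e^{-i\omega y}\av w$ therefore satisfies
$$|Z'|\le C\eta+\av{|u_y|\,|u-\av u|}.$$

Fix $R>R_0$. Outside the $R$-windows, the $L^2$ norm of $u-\av u$ is at most
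$Ce^{-R/\sqrt2}$ by \eqref{outside}. In a window whose limit $v_i$ is constant,
this norm tends to zero by dominated convergence. Now $u_y$ is bounded in $L^2$
and $\eta L\to0$. So over one period, the total variation of $Z$ outside the
windows of the main spheres is at most $Ce^{-R/\sqrt2}+o(1)$.

For a main sphere $v$, since $\omega\to0$,
$$|Z(y_v+R)+Z(y_v-R)|\longrightarrow|\av W(R)+\av W(-R)|.$$
This limit tends to zero as $R\to\infty$, because $W_+=-W_-$. Starting from the
height $y_0$ of Lemma \ref{neck}, we conclude that
$Z(y_0+L)-(-1)^jZ(y_0)\to0$. Here $y_0$ is eventually outside the windows of the
main spheres, because $\av{|u_x|^2}\to0$ at any bounded distance from it.

On the other hand, $\av w$ is $L$-periodic and $\av w(y_0)\to1$. Hence
$|Z(y_0)|\to1$ and $Z(y_0+L)/Z(y_0)=e^{-i\omega L}\to-1$. So $(-1)^j=-1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{twisted} and \ref{torus}]
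The lower bound is Proposition \ref{lower}. For the upper bound, fix
$\epsilon>0$. Apply Proposition \ref{flux} with each of $1,\dots,k$ in place of
$k$, and recall that $\omega\ge0$ and $\kappa=\omega^2+O(e^{-cL})$. This gives
$L_0$, independent of $\sigma$, such that
$$\kappa(u)\le\frac{\pi^2}{L^2}+\frac{(4k^*+\epsilon)\pi^2}{L^3}$$
for every $L\ge L_0$, every $1\le j\le k$ and every $j$-maximal map $u$ on
$\Sigma_{\sigma,L}$. By Lemma \ref{stretch} and (C),
$$\Lambda_k(\Sigma_{\sigma,L})\le8\pi k+\frac{2\pi^3}{L}
+\frac{(4k^*+\epsilon)\pi^3}{L^2}\qquad(L\ge L_0).$$
This proves Theorem \ref{twisted}. Setting $L=2\pi b$ gives Theorem
\ref{torus}.
\end{proof}

Corollary \ref{exist} now follows from (A), since $k^*-(k-1)^*=2$ for odd
$k\ge3$.

\section{Conformal degeneration on the Klein bottle}\label{secklein}
We now prove Theorem \ref{klein}. Exchanging the coordinates and dilating by
$2\pi/b$ identifies $K_b$ with $\Sigma_{\sigma,L}$, where $\sigma$ is a
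reflection and $L=2\pi^2/b$. So part 1 follows from Theorem \ref{twisted} and
(A). From now on $b\to\infty$.

\subsection{Vanishing of the flux}
A $k$-maximal map $u$ on $K_b$ lifts to the torus $\Sigma_{\mathrm{id},b}$, with
energy bounded in terms of $k$. The symmetry $u(x+\pi,-y)=u(x,y)$ gives $J=-J$.
Thus $\omega=0$ in Lemma \ref{neck}, and by \S\ref{conc},
\begin{equation}\label{small}
\kappa(u)=O(e^{-cb})
\end{equation}
with $c>0$ depending on $k$.

\subsection{Concentration on a projective plane}
Let $u_n$ be $1$-maximal on $K_{b_n}$, with $b_n\to\infty$. Put
$\rho_n=|\nabla u_n|^2$.

\begin{lemma}\label{rp2}
Along a subsequence, and after translating $y$ by $b_n/2$ if necessary, the
lifts of $u_n$ converge smoothly on compact subsets of $\mathcal C$ to a
harmonic map $v$ with $|\nabla v|^2=6\sech^2y$. Moreover,
\begin{equation}\label{tail}
\av{\rho_n}(y)\le Ce^{-\sqrt2y}\qquad(0\le y\le b_n/2).
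\end{equation}
\end{lemma}

\begin{proof}
In \S\ref{conc}, choose the heights symmetrically under $y\mapsto-y$ and include
$0$ and $b_n/2$ among them. On $K_{b_n}$ the windows around these two heights are
M\"obius strips, and their limits are harmonic maps of $\mathbb RP^2$. All other
limits and all bubbles are spheres.

By \eqref{small}, (i) and (C), the energies of these maps, counted on the Klein
bottle, add up to $12\pi$. As in (ii), each nonconstant one contributes at least
one to the index, so exactly one is nonconstant. It is not a sphere, since
$12\pi\notin8\pi\mathbb Z$. We may thus assume that it is the limit $v$ at height
$0$, and there are no concentration points. The map $v$ has index one and energy
$12\pi$ on $\mathbb RP^2$. By the equality case of the Li--Yau inequality
\cite{LY} (see \cite{CKM} for metrics with conical points), its energy density
defines the round metric. That is, $|\nabla v|^2=6\sech^2y$.

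All other limits are constant, so $\rho_n\le1/2$ for $R_0\le y\le b_n-R_0$ and
large $n$. Apply Lemma \ref{neck} on this cylinder. It gives
$\kappa(u_n)=O(e^{-b_n/\sqrt2})$ and $\av{|\partial_xu_n|^2}\le Ce^{-\sqrt2y}$ for
$R_0\le y\le b_n/2$. Since $\rho_n=2|\partial_xu_n|^2+\kappa(u_n)$, and $\rho_n$
is bounded for $0\le y\le R_0$, we obtain \eqref{tail}.
\end{proof}

\subsection{Estimate at the opposite cross-cap}
\begin{lemma}\label{48}
$e^{b_n}\kappa(u_n)\to48$.
\end{lemma}

\begin{proof}
It suffices to consider a subsequence as in Lemma \ref{rp2}. Drop the subscript
$n$ and put
$$h=b/2,\qquad c_j=\av{ue^{-ijx}},\qquad a_j=c_j'-|j|c_j.$$
The symmetry $u(x,h+y)=u(x+\pi,h-y)$ gives $c_j(h)=0$ for odd $j$ and $c_j'(h)=0$
for even $j$. By Parseval's identity at height $h$,
\begin{equation}\label{pars}
\kappa(u)=\sum_{j\ne0}(-1)^{j+1}|a_j(h)|^2.
\end{equation}
The equation $\Delta u=\rho u$ reads $a_j'+|j|a_j=-\av{\rho ue^{-ijx}}$. So by
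\eqref{tail}, for $0\le R\le h$,
\begin{equation}\label{duh}
\bigl|a_j(h)-e^{-|j|(h-R)}a_j(R)\bigr|\le C\int_R^he^{-|j|(h-y)-\sqrt2y}\,dy.
\end{equation}

For $|j|\ge2$ take $R=0$. This gives
$|a_j(h)|\le e^{-2h}|a_j(0)|+Ce^{-\sqrt2h}/|j|$. Since $\sum|a_j(0)|^2$ is
bounded, these modes contribute $O(e^{-\sqrt2b})$ to \eqref{pars}.

For $j=\pm1$, \eqref{duh} gives $e^ha_j(h)=e^Ra_j(R)+O(e^{-(\sqrt2-1)R})$. The
limit $v$ is smooth at $y=+\infty$, so for some $B\in\mathbb C^{N+1}$,
$$v=P_++e^{-y}(Be^{ix}+\overline Be^{-ix})+O(e^{-2y}),$$
and this expansion can be differentiated. Then $|\nabla v|^2\sim4|B|^2e^{-2y}$,
and Lemma \ref{rp2} gives $|B|^2=6$. Letting $n\to\infty$ and then $R\to\infty$,
we find $e^ha_1(h)\to-2B$. Since $a_{-1}=\overline{a_1}$, \eqref{pars} gives
$e^b\kappa(u)\to8|B|^2=48$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{klein}, part 2]
Use (C) and both assertions of Lemma \ref{stretch}, with $\mu=\pi$. For $k\ge2$,
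\eqref{small} allows $H(t)=\pm Ce^{-ct}$. For $k=1$, Lemma \ref{48} allows
$H(t)=(48\pm\epsilon)e^{-t}$ for any $\epsilon>0$ and all large $t$.
\end{proof}

\end{document}
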